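\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\Kind}{K_3^{\mathrm{ind}}}

\title[The third homology of $\mathrm{SL}_2$ of local domains]
{The third homology of $\mathrm{SL}_2$ of local domains: a short proof}
\author{Claude}
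\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hutchinson's description of
$H_3(\SL(A),\Z[\frac12])$, for a local domain $A$, by means of the refined
Bloch group. The Dehn invariant appears in it as the total area of the four
corners of a truncated tetrahedron. We then deduce his localization sequence
for discrete valuation rings, without its auxiliary hypothesis on $3$-torsion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and background}

The subject of this article is the third homology of $\SL$ of a local domain,
with coefficients in $\Z':=\Z[\frac12]$. We give simpler proofs of the two main
theorems of Hutchinson's paper \cite{H2}.

The Bloch--Wigner theorem, proved by Dupont and Sah \cite{DS}, presents
$H_3(\SL(\mathbb{C}),\Z)$ as an extension of the Bloch group by the roots of
unity. Suslin \cite{Su} found the corresponding statement for the
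indecomposable $K_3$ of an infinite field, and Mirzaii \cite{Mi} extended it to
local domains. For $H_3(\SL)$ itself one has to keep track of the action of the
square classes. This led Hutchinson to the \emph{refined Bloch group} $\RB$,
first for fields \cite{H1} and then for local domains.

Call a field \emph{sufficiently large} if it is infinite or has $p^f$ elements
with $(p-1)f>6$. The main theorem of \cite{H2} (Theorem \ref{thm:A} below) says
that for a local domain $A$ with sufficiently large residue field there is a
natural exact sequence
\begin{equation}\label{eq:A}
0\to \tor(\mu_A,\mu_A)\otimes\Z'\to H_3(\SL(A),\Z')\to \RB(A)\otimes\Z'\to 0 .
\end{equation}

The proof in \cite{H2} uses the spectral sequence of the action of $\SL(A)$ on
configurations of points of $\PP(A)$. It compares the homology of the triangular
and diagonal subgroups by means of Suslin's lemma on field embeddings, the
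Nullstellensatz and the mod $p$ homology of abelian groups. It then takes over
from \cite{H1} the calculation of two $d^3$-differentials. Later work,
such as \cite{CH,MT,TP}, pursues integral statements and other classes of rings
by means of this spectral sequence and its variants.

We keep the complex of configurations, but use only the long exact sequence of
its $1$-skeleton. The proof then has four steps.
\begin{enumerate}
\item The triangular and diagonal subgroups are compared by a single
inclusion--exclusion identity (Proposition \ref{prop:BT}).
\item The roots of unity inject, by the double coset formula over a finite
field (Lemma \ref{lem:inj}).
\item The symmetric $1$-chains split off from the $1$-skeleton (Lemma
\ref{lem:edges}). This makes the first $d^3$ unnecessary.
\item The connecting homomorphism, which replaces the second $d^3$, is the
area of four triangles, each contributing a quarter of the Dehn invariant
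(Proposition \ref{prop:dehn}).
\end{enumerate}
This proof of (\ref{eq:A}) occupies section \ref{sec:main}, and assumes only
textbook homology of groups.

The second theorem of \cite{H2} (Theorem \ref{thm:B} below) is a localization
sequence
\[
0\to H_3(\SL(\cO),\Z')\to H_3(\SL(F),\Z')\to \RP_1(k)\otimes\Z'\to 0
\]
for certain discrete valuation rings $\cO$ with fraction field $F$ and residue
field $k$. Its original proof depends on \cite{H3} and on a long series of
identities among special elements of the refined scissors congruence group. We
replace these identities by the boundary of one simplex with a repeated vertex.
The input from $K$-theory is the same as in \cite{H2}.

\begin{rem}
In \cite{H2} the localization theorem assumes that two modules of exponent $3$
vanish. Our proof does not need this assumption. We claim no priority for the
improvement, since the results of \cite{H3} were already strengthened in
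\cite{H4}. For general discrete valuation rings with sufficiently large residue
field, the sequence without its initial zero is exact by \cite{HMM}.
\end{rem}

\begin{rem}
Several ideas below are borrowed. The results of subsection \ref{sec:L} are
Hutchinson's, and we include their proofs in condensed form. The group ring
element in Proposition \ref{prop:BT} is the one used by Schlichting \cite{Sc},
following Nesterenko and Suslin \cite{NS}; the reason that it acts as zero goes
back to the cross-effects of Eilenberg and Mac Lane \cite{EM}. Finite fields are
treated by transfer in \cite[\S3]{H1}. Our horocycles are an algebraic imitation
of Penner's \cite{Pe}. Truncated simplices were used by Zickert \cite{Zi}, and
the expression of the Dehn invariant by $2\times2$ determinants is familiar from
Goncharov \cite{Go}. Working one character at a time, and moving a generator by
a well-chosen five-term relation, are methods of \cite{H2,H3,H4}.
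\end{rem}

\subsection{Layout of article}

Section \ref{sec:def} contains the definitions. In section \ref{sec:main} we
prove (\ref{eq:A}). In section \ref{sec:red} we compare a local domain with its
residue field, and in section \ref{sec:loc} we prove the localization theorem.

\subsection{Some notation}

\emph{From now on $2$ is inverted everywhere.} Homology has coefficients in
$\Z'$, chain groups are free over $\Z'$, and $\RP$, $\RB$, $\tor$, etc.\ denote
the usual groups tensored with $\Z'$.

The letter $A$ denotes a local domain, possibly a field, with sufficiently large
residue field $k$. A bar denotes reduction to $k$. We write $\mu_A$ for the roots
of unity and $U_1$ for the kernel of $A^\times\to k^\times$. Put
$R_A=\Z'[A^\times/(A^\times)^2]$, and let $\an a\in R_A$ be the class of a unit
$a$. It acts on the homology and on the coinvariants of $\SL(A)$ through any
matrix of determinant $a$. Finally, $M=A^\times\otimes\Z'$ is written
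additively, and $\log:A^\times\to M$ is the natural map. Note that $\log(-1)=0$.

\section{Scissors congruence groups and Bloch groups}\label{sec:def}

Let $\cW_A$ be the set of $z\in A$ such that $z$ and $1-z$ are units. The
$R_A$-module $\RP(A)$ has generators $[z]$, $z\in\cW_A$, and relations
\[
S_{a,b}:\quad [a]-[b]+\an{a}\Big[\frac ba\Big]
-\an{a^{-1}-1}\Big[\frac{1-a^{-1}}{1-b^{-1}}\Big]
+\an{1-a}\Big[\frac{1-a}{1-b}\Big]=0
\]
for $a,b,b/a\in\cW_A$. Let the square classes act trivially on $\wedge^2M$, and
define $R_A$-linear maps $\lambda_1:\RP(A)\to R_A$ and
$\lambda_2:\RP(A)\to\wedge^2M$ by
\[
\lambda_1[z]=(\an{1-z}-1)(\an z-1),\qquad \lambda_2[z]=\log(1-z)\wedge\log z .
\]
(That they are well defined will be seen again in Lemma \ref{lem:orbits} and
Proposition \ref{prop:dehn}.) The map $\lambda_2$ is the \emph{Dehn invariant}.
The \emph{refined scissors congruence group} and the \emph{refined Bloch group}
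are
\[
\RP_1(A)=\ker\lambda_1,\qquad \RB(A)=\ker\lambda_1\cap\ker\lambda_2 .
\]
Setting every $\an a$ equal to $1$ in $\RP(A)$ gives the classical scissors
congruence group $\cP(A)$. The kernel of $\lambda_2$ on $\cP(A)$ is the Bloch
group $\cB(A)$.

\section{The third homology of $\SL$ of local domains}\label{sec:main}

Let $G=\SL(A)$, let $B$ be its upper triangular subgroup, and let
$T\cong A^\times$ be the subgroup of matrices $t(a)=\mathrm{diag}(a,a^{-1})$.

\subsection{The complex $L$}\label{sec:L}

Let $\PP(A)$ be the set of unimodular columns in $A^2$ modulo units. We write
$z$ for the class of $(z,1)^t$ and $\infty$ for that of $(1,0)^t$. Two points
are \emph{distant} if their reductions in $\PP(k)$ differ. Given points $x_i$,
we choose representatives $u_i$ and put $d_{ij}=\det(u_i,u_j)$. This is a unit
exactly when $x_i$ and $x_j$ are distant.

Let $L_n$ be free on the tuples $(x_0,\dots,x_n)$ of pairwise distant points,
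with the simplicial boundary $\delta$. Then $L$ is a complex of
$\GL(A)$-modules. We write $L_{\le p}$ for its subcomplex in degrees at most $p$.

\begin{lem}\label{lem:acyclic}
The augmentation induces $H_n(G,L)\cong H_n(G)$ for $n\le3$.
\end{lem}

\begin{proof}
It suffices to show that the augmented complex is exact in degrees $n\le3$. For
a point $x$, let $c_x(\sigma)=(x,\sigma)$ if $x$ is distant from all entries of
$\sigma$, and $c_x(\sigma)=0$ otherwise. The chain map
$f_x=1-\delta c_x-c_x\delta$ is homotopic to the identity. In the first case
$f_x(\sigma)=0$. In the second, $f_x(\sigma)$ is a combination of tuples with
the same set of reductions as $\sigma$. Hence the composite of the $f_x$ for
five pairwise distant points $x$ is zero in degrees $n\le3$.
\end{proof}

\begin{lem}\label{lem:orbits}
We have $H_3(G,L/L_{\le2})=\RP(A)$ and $H_3(G,L/L_{\le1})=\RP_1(A)$, where
$[z]$ is the class of $(0,\infty,1,z)$.
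\end{lem}

\begin{proof}
The group $\PGL(A)$ acts simply transitively on distant triples. So for $n\ge2$
the stabilizers in $G$ are $\{\pm1\}$, and $H_q(G,L_n)=0$ for $q>0$. Moreover
$(L_n)_G$ is $R_A$-free on the tuples beginning with $(0,\infty,1)$. In these
coinvariants we have
\begin{equation}\label{eq:cr}
\begin{aligned}
(x_0,x_1,x_2)&=\an{d_{01}d_{02}d_{12}}\,(0,\infty,1),\\
(x_0,x_1,x_2,x_3)&=\an{d_{01}d_{02}d_{12}}\,(0,\infty,1,z),
\qquad z=\frac{d_{03}d_{12}}{d_{02}d_{13}} .
\end{aligned}
\end{equation}
Indeed, these formulas hold when the tuple begins with $(0,\infty,1)$; they are
independent of the $u_i$; and $g\in\GL(A)$ multiplies each $d_{ij}$ by $\det g$.

By (\ref{eq:cr}), the boundary of $(0,\infty,1,a,b)$ is the left side of
$S_{a,b}$, with its terms in reverse order. The boundary of $(0,\infty,1,z)$ is
$\an{1-z}-\an{z(1-z)}+\an z-1=-\lambda_1[z]$. Both statements follow.
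\end{proof}

\subsection{The subgroups $B$ and $T$}

\begin{prop}\label{prop:BT}
The maps $T\to B\to T$ induce isomorphisms on $H_n$ for $n\le3$.
\end{prop}

\begin{proof}
There are $a_1,\dots,a_7\in A$ such that $a_J=\sum_{i\in J}a_i$ is a unit for
every nonempty $J\subset\{1,\dots,7\}$. If $k$ has characteristic $0$, take
$a_i=1$. If it has characteristic $p$, lift elements of an $\F_p$-basis of $k$,
using each at most $p-1$ times.

We claim that, on the homology of the additive group $A$,
\begin{equation}\label{eq:ie}
\sum_J(-1)^{|J|}(a_J^2)_*=0\quad\text{on } H_q(A)\text{ for } q\le3 .
\end{equation}
Multiplication by $a_J^2$ factors as
\[
A\xrightarrow{\ \text{diagonal}\ }A^{7\times7}\xrightarrow{\ p_J\ }
A^{7\times7}\xrightarrow{\ (x_{ij})\mapsto\sum a_ia_jx_{ij}\ }A,
\]
where $p_J$ kills the coordinates outside $J\times J$. By Eilenberg--Zilber, the
homology of $A^{7\times7}$ is computed by a tensor product of normalized bar
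complexes, one for each pair $(i,j)$. A homogeneous pure tensor of degree at
most $3$ has positive degree in at most three factors. These involve a set $I$
of at most six indices. The map $p_J$ fixes the tensor if $J\supset I$ and kills
it otherwise. Since $\sum_{J\supset I}(-1)^{|J|}=0$, the claim follows.

Now $B=A\rtimes T$, where $t(a)$ acts on $A$ by $a^2$. The element
$\theta=-\sum_{J\ne\emptyset}(-1)^{|J|}t(a_J)$ of $\Z[T]$ has augmentation $1$,
and by (\ref{eq:ie}) it kills $H_q(A)$ for $1\le q\le3$. As $T$ is abelian,
$\theta$ acts on $H_*(T,H_q(A))$ both as $1$ and as $0$. These groups therefore
vanish for $1\le q\le 3$, and the Hochschild--Serre spectral sequence gives the
result.
\end{proof}

Let $H_n(T)^\pm$ be the eigenspaces of inversion. Then
\begin{equation}\label{eq:torus}
H_1(T)^+=0,\qquad H_2(T)^+=H_2(T)=\wedge^2M,\qquad H_3(T)^+=H_3(\mu_A).
\end{equation}
For the last equality, write $T$ as a direct limit of groups $\Gamma\times\Z^r$
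with $\Gamma$ finite cyclic. By the K\"unneth formula, $H_3(\Gamma\times\Z^r)$
is the sum of $H_3(\Gamma)$, $H_1(\Gamma)\otimes H_2(\Z^r)$ and $H_3(\Z^r)$, on
which inversion acts by $+1$, $-1$ and $-1$. We recall also the natural
isomorphism $H_3(\Gamma)\cong\tor(\Gamma,\Gamma)$ for finite cyclic $\Gamma$. It
shows that $H_3(\mu_A)=\tor(\mu_A,\mu_A)$, and that an inclusion of finite
cyclic groups is injective on $H_3$.

\begin{lem}\label{lem:inj}
The map $H_3(\mu_A)\to H_3(G)$ is injective.
\end{lem}

\begin{proof}
Let $\Gamma\subset\mu_A$ be finite, and suppose that $c\in H_3(\Gamma)$ dies in
$H_3(G)$. Then it dies in $H_3(\SL(A'))$ for some finitely generated subring
$A'\supset\Gamma$ of the fraction field. We may assume that $A'$ contains
$(1-\zeta)^{-1}$ for all $\zeta\ne1$ in $\Gamma$. The quotient of $A'$ by a
maximal ideal is a finite field $\F$, and $\Gamma$ embeds in $\F^\times$. So it
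suffices to prove the lemma over an arbitrary finite field $\F$.

Over $\F$, consider the composite
\[
H_3(T)\to H_3(G)\xrightarrow{\ \text{transfer}\ }H_3(B)\to H_3(T).
\]
By the double coset formula \cite[III.9.5]{Br}, it is a sum over the $T$-orbits
in $G/B=\PP(\F)$. The fixed points $\infty$ and $0$ contribute the identity and
inversion. The latter is also the identity on $H_3$ of the cyclic group $T$. All
other orbits have stabilizer $\{\pm1\}$ and contribute zero. So the composite is
multiplication by $2$, which is invertible.
\end{proof}

\subsection{The $1$-skeleton}

Put $E=L_{\le1}$. Decompose $L_1=L_1^+\oplus L_1^-$ under the involution
$(x,y)\mapsto(y,x)$. Since $\delta$ vanishes on $L_1^+$, the complex $E$ is the
direct sum of $E^-=(L_1^-\to L_0)$ and of $L_1^+$, placed in degree $1$. The
$T$-fixed point $\infty$ gives a map $H_n(T)\to H_n(G,E^-)$.

\begin{lem}\label{lem:edges}
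The maps $H_2(T)\to H_2(G,E^-)\to H_2(G,E)$ are isomorphisms. The image of
$H_3(G,E)$ in $H_3(G)$ equals the image of $H_3(\mu_A)$.
\end{lem}

\begin{proof}
The group $G$ is transitive on points and on distant pairs. The stabilizers of
$\infty$ and $(\infty,0)$ are $B$ and $T$. By Shapiro's lemma and Proposition
\ref{prop:BT}, the map $\mathrm{pr}:(x,y)\mapsto(x)$ therefore induces
isomorphisms
\[
H_n(T)=H_n(G,L_1)\cong H_n(G,L_0)\qquad(n\le3).
\]
An element of $G$ exchanging $\infty$ and $0$ acts on $T$ by inversion, so
$H_n(G,L_1^\pm)=H_n(T)^\pm$. On $L_1^-$ we have $\delta=-2\,\mathrm{pr}$. Hence
$H_n(G,E^-)=H_n(T)^+$ and
\[
H_n(G,E)=H_n(T)^+\oplus H_{n-1}(T)^+\qquad(n\le3).
\]
The second summand comes from $L_1^+$, on which the augmentation $E\to\Z'$ is
zero. So it maps to zero in $H_n(G)$. Now apply (\ref{eq:torus}).
\end{proof}

\subsection{Horocycles and the Dehn invariant}

A \emph{horocycle} at $x\in\PP(A)$ is a function $h$, from the representatives
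of $x$ to $M$, such that $h(au)=h(u)+\log a$. The horocycles at $x$ form an
affine space over $M$. The group $G$ acts by $(gh)(u)=h(g^{-1}u)$, and this
action commutes with translation by $M$. Three horocycles at the same point have
an \emph{area}
\[
\omega(h,h',h'')=(h'-h)\wedge(h''-h)\in\wedge^2M .
\]
It is alternating and $G$-invariant. It is also a cocycle: once an origin is
chosen, it is the coboundary of $(h,h')\mapsto h\wedge h'$.

Horocycles $h_0,h_1$ at distant points $x_0,x_1$ are said to \emph{touch} if
\[
h_0(u_0)+h_1(u_1)=\log d_{01}.
\]
This relation is independent of the $u_i$, symmetric and $G$-invariant. For a
distant tuple $\sigma=(x_0,\dots,x_p)$ with $p\le2$, let $\cH(\sigma)$ be the
set of systems of pairwise touching horocycles at the $x_i$. We need two
observations.
\begin{enumerate}
\item[(a)] Touching defines a bijection from the horocycles at $x_0$ to those at
$x_1$. It is affine with linear part $-1$, so it preserves area.
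\item[(b)] If $p=2$, then $\cH(\sigma)$ has exactly one element. It is given by
$h_0(u_0)=\frac12\log(d_{01}d_{02}/d_{12})$ and the two analogous formulas.
\end{enumerate}

\begin{prop}\label{prop:dehn}
There is a homomorphism $\omega_*:H_2(G,L_{\le2})\to\wedge^2M$ such that
\begin{enumerate}
\item its composite with $\wedge^2M=H_2(T)\to H_2(G,L_{\le2})$ is multiplication
by $2$;
\item its composite with the connecting homomorphism
$\RP(A)=H_3(G,L/L_{\le2})\to H_2(G,L_{\le2})$ is $\lambda_2$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\le p\le2$ and $q\ge0$, let $D_{p,q}$ be free on the symbols
$(\sigma;h^0,\dots,h^q)$, where $\sigma$ is a distant $(p+1)$-tuple and
$h^i\in\cH(\sigma)$. This is a double complex of $G$-modules. The boundary
$\delta$ deletes entries of $\sigma$, together with their horocycles, and the
boundary $\delta'$ deletes the $h^i$. Let $D$ be the total complex, with
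differential $\delta+(-1)^p\delta'$. Each $\cH(\sigma)$ is nonempty, so
$D_{p,\bullet}$ resolves $L_p$. Thus $D\to L_{\le2}$ is a quasi-isomorphism.

Extend $\omega$ from $D_{0,2}$ by zero on $D_{1,1}$ and $D_{2,0}$. It kills the
boundary of $D_{0,3}$ because it is a cocycle, that of $D_{1,2}$ by (a), and
that of $D_{2,1}$ trivially. It therefore defines
\[
\omega_*:H_2(G,L_{\le2})\cong H_2(G,D)\to H_2(D_G)\to\wedge^2M .
\]

(1) Fix a horocycle $h$ at $\infty$. The homogeneous standard resolution of $T$
maps to $D$ by $(t_0,\dots,t_q)\mapsto(\infty;t_0h,\dots,t_qh)$. The class
$\log a\wedge\log b$ is represented by $(1,t(a),t(ab))-(1,t(b),t(ab))$. Since
$t(a)h=h-\log a$, this cycle has area $2\log a\wedge\log b$.

(2) Let $\tau=(x_0,x_1,x_2,x_3)$ be a distant tuple, with cross ratio $z$ as in
(\ref{eq:cr}). By naturality for the trivial subgroup of $G$, we must lift
$\delta\tau$ to a cycle $c$ of $D$ and show that $\omega(c)=\lambda_2[z]$.

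Let $\tau_i$, $\tau_{ij}$, $\tau_{ijl}$ be the faces omitting the indicated
entries. Write $h^i$ for the unique element of $\cH(\tau_i)$, and also for its
restrictions to smaller faces. Put $c=c_2+c_1+c_0$, where
\begin{gather*}
c_2=\sum_i(-1)^i(\tau_i;h^i),\qquad
c_1=\sum_{i<j}(-1)^{i+j}(\tau_{ij};h^i,h^j),\\
c_0=-\sum_{i<j<l}(-1)^{i+j+l}(\tau_{ijl};h^i,h^j,h^l).
\end{gather*}
Collecting the terms on each face gives $\delta c_2=\delta'c_1$ and
$\delta c_1=-\delta'c_0$. So $c$ is a cycle lifting $\delta\tau$. It is the
surface of a truncated tetrahedron, and only its four corners $c_0$ have area.

If $\{i,j,l,m\}=\{0,1,2,3\}$, then by (b) the horocycle $h^i$ at $x_m$ satisfies
\[
h^i(u_m)=\tfrac12\log(d_{mi}d_{mj}d_{ml})-\tfrac12\log(d_{mi}d_{jl}).
\]
The first term is the same for all three horocycles at $x_m$. Put
\[
\alpha=\log(d_{01}d_{23}),\qquad \beta=\log(d_{02}d_{13}),\qquad
\gamma=\log(d_{03}d_{12}).
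\]
Up to translation and the factor $-\frac12$, the corners at $x_0,x_1,x_2,x_3$
are then the triangles
\[
(\alpha,\beta,\gamma),\quad(\alpha,\gamma,\beta),\quad
(\beta,\gamma,\alpha),\quad(\gamma,\beta,\alpha).
\]
Their signs in $c_0$ are $-,+,-,+$. Hence each contributes
$-\frac14(\beta-\alpha)\wedge(\gamma-\alpha)
=\frac14(\alpha-\beta)\wedge(\gamma-\beta)$. Finally $\gamma-\beta=\log z$, and
$\alpha-\beta=\log(1-z)$ because $d_{01}d_{23}=d_{02}d_{13}-d_{03}d_{12}$. So
$\omega(c)=\log(1-z)\wedge\log z$.
\end{proof}

\subsection{The refined Bloch--Wigner sequence}

\begin{thm}\label{thm:A}
Let $A$ be a local domain with sufficiently large residue field. There is a
natural exact sequence of $R_A$-modules
\[
0\to\tor(\mu_A,\mu_A)\to H_3(\SL(A))\to\RB(A)\to0 .
\]
\end{thm}

\begin{proof}
By Lemmas \ref{lem:acyclic} and \ref{lem:orbits}, the long exact sequence of
$E\subset L$ contains
\[
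H_3(G,E)\to H_3(G)\to\RP_1(A)\xrightarrow{\ \partial\ }H_2(G,E).
\]
By Lemmas \ref{lem:inj} and \ref{lem:edges}, the image of the first map is
$H_3(\mu_A)=\tor(\mu_A,\mu_A)$. By Lemma \ref{lem:edges} and Proposition
\ref{prop:dehn}(1), the composite
\[
H_2(G,E)\to H_2(G,L_{\le2})\xrightarrow{\ \omega_*\ }\wedge^2M
\]
is an isomorphism. By naturality of connecting homomorphisms and Proposition
\ref{prop:dehn}(2), it carries $\partial$ to $\lambda_2$. Hence
$\ker\partial=\RB(A)$.

Both maps in the sequence are natural in $A$. The second is $R_A$-linear because
$L$ is a complex of $\GL(A)$-modules. So is the first, with trivial action on
its source, because $\mathrm{diag}(a,1)$ centralizes $T$.
\end{proof}

\section{Reduction to the residue field}\label{sec:red}

\subsection{Characters}

For a character $\chi:A^\times\to\{\pm1\}$ and an $R_A$-module $N$, let $N_\chi$
be the largest quotient of $N$ on which each $\an a$ acts as $\chi(a)$. This is
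the localization of $N$ at the idempotents $\frac12(1+\chi(a)\an a)$. Every prime
ideal of $R_A$ avoids these idempotents for some $\chi$. So a complex of
$R_A$-modules is exact if and only if all its $\chi$-parts are exact. In
particular $\RB(A)_\chi=\RP_1(A)_\chi$ for $\chi\ne1$, while the trivial
character gives $\cB(A)$ and $\cP(A)$ respectively.

\subsection{Tuples with repetitions}

Let $\hat L_n$ be free on the $(n+1)$-tuples in which any two entries are equal
or distant. Let $\hat E\subset\hat L$ be spanned by the tuples with at most two
different entries, and put $C(A)=(\hat L/\hat E)_G$. Then $C_2(A)=R_A$. An
$R_A$-basis of $C_3(A)$ consists of the tuples $[z]=(0,\infty,1,z)$, for
$z\in\cW_A$, together with six \emph{degenerate} tuples: those whose different
entries, in order of first appearance, are $0,\infty,1$.

\begin{lem}\label{lem:C}
The inclusion $L\subset\hat L$ induces $\RP_1(A)\cong H_3(C(A))$.
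\end{lem}

\begin{proof}
The complex $\hat L$ is the ordered chain complex of the join of the $|k|+1$
fibres of $\PP(A)\to\PP(k)$, regarded as discrete sets. Its reduced homology
vanishes below degree $|k|$. So $H_n(G,L)\cong H_n(G,\hat L)$ for $n\le3$.

The complexes $\hat E$ and $E^-$ are the ordered and the oriented chain
complexes of the $1$-skeleton of this join, so $E^-\to\hat E$ is a
quasi-isomorphism. Thus $H_n(G,E)\to H_n(G,\hat E)$ is onto, and by Lemma
\ref{lem:edges} it is bijective for $n=2$. The five lemma gives
$H_3(G,L/E)\cong H_3(G,\hat L/\hat E)$. The latter group is $H_3(C(A))$, since
all stabilizers are $\{\pm1\}$.
\end{proof}

Fix a character $\chi$, and put $e=\chi(-1)$. Let
$Q(A)=(C_3(A)/\delta C_4(A))_\chi$, so that
\begin{equation}\label{eq:Q}
\RP_1(A)_\chi=\ker\big(Q(A)\to C_2(A)_\chi=\Z'\big).
\end{equation}
The relations $S_{a,b}$ hold in $Q(A)$. Let $\Phi\subset Q(A)$ be the span of
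the degenerate tuples. The \emph{type} of $z\in\cW_A$ is the pair
$(\chi(-z),\chi(z-1))$, and we call $z$ \emph{special} if its type is $(1,1)$.

\begin{lem}\label{lem:sym}
The elements $[z]+e[1/z]$ and $[z]+e[1-z]$ lie in $\Phi$ and depend only on the
type of $z$. If $z$ is not special, the same is true of $[z]$.
\end{lem}

\begin{proof}
Let $(\dots,x,y,\dots)$ be a distant $4$-tuple. The boundary of the $5$-tuple
$(\dots,x,y,x,\dots)$ is
\[
\pm\big((\dots,x,y,\dots)+(\dots,y,x,\dots)\big)
\]
plus three terms with a repeated entry. Hence a permutation $\sigma$ of the
entries changes $[z]$ into $\mathrm{sgn}(\sigma)[z]$ plus an element of $\Phi$.
All the $d_{ij}$ are among $\pm1$, $\pm z$, $\pm(1-z)$. So by (\ref{eq:cr}) this
element depends only on $\sigma$ and on the type of $z$.

The maps $1/x$ and $1-x$ have determinant $-1$. They give
\[
(\infty,0,1,z)=e[1/z],\qquad(1,\infty,0,z)=e[1-z],
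\]
and these permutations are odd. The maps $z/x$ and $(x-z)/(x-1)$ have
determinants $-z$ and $z-1$. They give
\[
(\infty,0,z,1)=\chi(-z)[z],\qquad(z,1,\infty,0)=\chi(z-1)[z],
\]
and these permutations are even. If $z$ is not special, one of the last two
equations determines $2[z]$.
\end{proof}

Write $z_1,z_2,z_3$ for the last three arguments in $S_{a,b}$. Thus
\begin{gather*}
z_1=\frac ba,\qquad z_2=\frac{b(1-a)}{a(1-b)},\qquad z_3=\frac{1-a}{1-b},\\
1-z_1=\frac{a-b}{a},\qquad 1-z_2=\frac{a-b}{a(1-b)},\qquad
1-z_3=\frac{a-b}{1-b}.
\end{gather*}
Suppose that $a$ is special and that $\chi(-b)=-1$. Put $r=\chi(a-b)$ and
$s=\chi(1-b)$. Since $\chi(a)=\chi(1-a)=e$, the types of $b,z_1,z_2,z_3$ are
\begin{equation}\label{eq:types}
(-1,es),\qquad(-e,r),\qquad(-s,rs),\qquad(s,ers).
\end{equation}
\emph{At most one of these is $(1,1)$.} Indeed, the last three require
respectively $(e,r)=(-1,1)$, $(s,r)=(-1,-1)$ and $(s,r)=(1,e)$, and these
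conditions exclude one another.

\subsection{The map $\RP_1(A)\to\RP_1(k)$}

\begin{prop}\label{prop:red}
If $\chi\ne1$ is trivial on $U_1$, then reduction induces an isomorphism
$\RP_1(A)_\chi\cong\RP_1(k)_\chi$.
\end{prop}

\begin{proof}
The map $C(A)_\chi\to C(k)_\chi$ is surjective, and it is bijective in degree
$2$. Its kernel in degree $3$ is spanned by the differences $[a]-[a']$ with
$\bar a=\bar a'$. By (\ref{eq:Q}) it suffices to show that these vanish in
$Q(A)$. The type of an element depends only on its reduction, so by Lemma
\ref{lem:sym} we may assume that $a$ is special.

Choose a unit $b$ with $\chi(-b)=-1$ and $\bar b\ne1$. This is possible because
a coset of a subgroup of index $2$ in $k^\times$ has more than one element. As
$\chi(b/a)=-1$, we have $b,b/a\in\cW_A$. By (\ref{eq:types}) there is an index
$i$ such that $b$ and the $z_j$ with $j\ne i$ are not special.

The equation $z_i(a',b')=z_i(a,b)$ is linear in $b'$ or in $1/b'$, and it has a
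solution with $\bar b'=\bar b$. By Lemma \ref{lem:sym}, the relations $S_{a,b}$
and $S_{a',b'}$ then agree in their last four terms. Hence $[a]=[a']$.
\end{proof}

\section{The localization sequence}\label{sec:loc}

Let $F$ be a field with a discrete valuation $v$, valuation ring $\cO$,
uniformizer $\pi$ and sufficiently large residue field $k$. The group $U_1$ is
that of $\cO$. Note that $R_F$ is free over $R_\cO$ on $1$ and $\an\pi$.

\subsection{The specialization homomorphism}

A tuple $\tau$ in $\PP(F)=\PP(\cO)$ has a reduction $\bar\tau\in C(k)$, which is
zero unless $\tau$ has three pairwise distant entries in $\PP(\cO)$. Put
\[
\spc(\tau)=\sum_g\an{\det g}\otimes\overline{g\tau}\ \in\
R_F\otimes_{R_\cO}C(k),
\]
where $g$ runs over $F^\times\GL(\cO)\backslash\GL(F)$. Each term depends only
on the coset of $g$. By simple transitivity on triples, three different points
of $\PP(F)$ are made pairwise distant by exactly one coset, so the sum is
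finite. It commutes with $\delta$, and $\spc(h\tau)=\an{\det h}\spc(\tau)$ for
$h\in\GL(F)$. If $\tau$ comes from $C(\cO)$, only the trivial coset contributes.
By Lemma \ref{lem:C} we obtain a map
\[
\spc:\RP_1(F)\to R_F\otimes_{R_\cO}\RP_1(k)
\]
with the following property:
\begin{itemize}
\item[$(*)$] $\spc$ is $R_F$-linear, and sends the image of $x\in\RP_1(\cO)$ to
$1\otimes\bar x$.
\end{itemize}
Write $\spc(x)=1\otimes\delta_0(x)+\an\pi\otimes\delta_\pi(x)$. We also write
$\delta_\pi$ for its composite with $H_3(\SL(F))\to\RB(F)\subset\RP_1(F)$.

Only $(*)$ is used below. The map $S_v$ of \cite{H2,H3} has this property by its
definition, so our proof applies equally to the map $\delta_\pi$ defined there.

\begin{prop}\label{prop:field}
Let $\chi\ne1$ be a character of $F^\times$ that is trivial on $U_1$. Then
$\spc_\chi:\RP_1(F)_\chi\to\RP_1(k)_\chi$ is an isomorphism.
\end{prop}

\begin{proof}
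Here $\chi$ also denotes the induced characters of $\cO^\times$ and $k^\times$,
which may be trivial.

\emph{Step 1: if $a\in F^\times$ and $v(a)>0$, then $[a]\in Q(F)$ lies in $\Phi$
and depends only on $\chi(a)$.} The type of $a$ is $(e\chi(a),e)$. By Lemma
\ref{lem:sym} we may therefore assume that $e=\chi(a)=1$. There is an element
$b$ with
\[
\chi(b)=-1,\qquad\chi(1-b)=1,\qquad v(b)<v(a).
\]
If $\chi$ is trivial on $\cO^\times$, then $v(a)$ is even and we take $b=\pi$.
Otherwise take a unit $b$ with $\chi(b)=-1$, and replace it by $1/b$ if
$\chi(1-b)=-1$. Now $e=s=1$ and $r=\chi(-b)=-1$ in (\ref{eq:types}). So the
other four arguments of $S_{a,b}$ are not special, and their types and
coefficients are independent of $a$. Step 1 follows from Lemma \ref{lem:sym}.

\emph{Step 2: the map $\iota:\RP_1(\cO)_\chi\to\RP_1(F)_\chi$ is onto.} If
$z\in\cW_F\setminus\cW_\cO$, then one of $z$, $1/z$, $1-z$ has positive
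valuation. So $[z]\in\Phi$, by Step 1 and Lemma \ref{lem:sym}. Hence
$Q(\cO)\to Q(F)$ is onto, and by (\ref{eq:Q}) so is $\iota$.

\emph{Step 3.} By $(*)$, the composite $\spc_\chi\circ\iota$ is reduction. If
$\chi$ is nontrivial on $\cO^\times$, this is bijective by Proposition
\ref{prop:red}, and we are done. Otherwise $\chi=(-1)^v$, and reduction is the
surjection $\cP(\cO)\to\cP(k)$. Its kernel is spanned by the $[a]-[a']$ with
$\bar a=\bar a'$ and $a\ne a'$, and it remains to show that $\iota$ kills these.

In the relation $S_{a,a'}$ over $F$, all square classes act as $1$. The
arguments $z_1,z_2,z_3$ lie in $U_1$ and satisfy $v(1-z_i)=v(a-a')>0$. By Lemma
\ref{lem:sym} and Step 1, the three classes $[z_i]$ are equal to one element $c$,
which depends only on $v(a-a')$. Thus $[a]-[a']+c=0$. Exchanging $a$ and $a'$
gives $[a']-[a]+c=0$, and so $[a]=[a']$.
\end{proof}

\subsection{The trivial character}

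As in \cite{H2}, the trivial character is handled by $K$-theory. Write $\Kind$
for the cokernel of $K_3^M\to K_3$. We use three published results.
\begin{enumerate}
\item[(K1)] For a local domain $A$ whose residue field has at least $11$
elements, there is a natural exact sequence
$0\to\tor(\mu_A,\mu_A)\to\Kind(A)\otimes\Z'\to\cB(A)\to0$ \cite{Su,Mi}.
\item[(K2)] If $\mathrm{char}\,F=\mathrm{char}\,k$, or if $k$ is algebraic over
a finite field, then $0\to K_3(\cO)\to K_3(F)\to K_2(k)$ is exact. These are
known cases of Gersten's conjecture \cite[V.6.9]{We}.
\item[(K3)] The sequence $K_3^M(\cO)\to K_3^M(F)\to K_2^M(k)\to0$ is exact
\cite[\S7.1]{GS}. It maps to the sequence in (K2), and $K_2^M(k)=K_2(k)$
\cite[III.6, V.6]{We}.
\end{enumerate}
Under the hypothesis of (K2), the snake lemma applied to (K2) and (K3) gives
$\Kind(\cO)\cong\Kind(F)$. Since $\mu_\cO=\mu_F$, (K1) then gives
\begin{equation}\label{eq:B}
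\cB(\cO)\cong\cB(F).
\end{equation}

\subsection{The localization theorem}

\begin{thm}\label{thm:B}
Let $F$ be a discretely valued field with sufficiently large residue field $k$.
Suppose that $U_1=U_1^2$, and that either $\mathrm{char}\,F=\mathrm{char}\,k$ or
$k$ is algebraic over a finite field. Then
\[
0\to H_3(\SL(\cO))\to H_3(\SL(F))\xrightarrow{\ \delta_\pi\ }\RP_1(k)\to0
\]
is an exact sequence of $R_\cO$-modules.
\end{thm}

\begin{proof}
By Theorem \ref{thm:A} and the equality $\mu_\cO=\mu_F$, it suffices to prove
the exactness of
\[
0\to\RB(\cO)\to\RB(F)\xrightarrow{\ \delta_\pi\ }\RP_1(k)\to0 .
\]
This is a complex by $(*)$. We check it at each character $\psi$ of
$\cO^\times$; note that $\psi$ is trivial on $U_1=U_1^2$. Let $\chi_\pm$ be the
extensions of $\psi$ to $F^\times$ with $\chi_\pm(\pi)=\pm1$. Then
\[
\RB(F)_\psi=\RB(F)_{\chi_+}\oplus\RB(F)_{\chi_-},\qquad
\delta_\pi(x,y)=\tfrac12\big(\spc_{\chi_+}(x)-\spc_{\chi_-}(y)\big).
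\]
Since $\chi_-\ne1$, Proposition \ref{prop:field} shows that $\delta_\pi$ is
bijective on the second summand. So $\delta_\pi$ is onto, and its kernel
projects isomorphically onto the first summand.

It remains to see that $\RB(\cO)_\psi\to\RB(F)_{\chi_+}$ is bijective. For
$\psi\ne1$, Propositions \ref{prop:red} and \ref{prop:field} identify both sides
compatibly with $\RP_1(k)_\psi$. For $\psi=1$ this is (\ref{eq:B}).
\end{proof}

\begin{rem}
The hypothesis that $k$ be sufficiently large is not repeated in the statement
of this theorem in \cite{H2}, but it is used in the proof there, and it cannot
simply be dropped. Take $\cO=\F_5[[t]]$. Then $H_3(\SL(\F_5))\cong\Z/15$ is a
direct summand of $H_3(\SL(\cO))$. Its $5$-part comes from the unipotent Sylow
subgroup, and so dies in $H_3(\SL(F))$ by Proposition \ref{prop:BT} applied to
$F$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Br} K. S. Brown, \emph{Cohomology of groups}, Grad. Texts in Math. 87,
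Springer, 1982.

\bibitem{CH} R. Cuitun Coronado and K. Hutchinson, \emph{Bloch groups of rings},
arXiv:2201.04996.

\bibitem{DS} J. L. Dupont and C.-H. Sah, \emph{Scissors congruences II},
J. Pure Appl. Algebra 25 (1982), 159--195.

\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, II},
Ann. of Math. 60 (1954), 49--139.

\bibitem{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois
cohomology}, Cambridge Univ. Press, 2006.

\bibitem{Go} A. B. Goncharov, \emph{Geometry of configurations, polylogarithms,
and motivic cohomology}, Adv. Math. 114 (1995), 197--318.

\bibitem{H1} K. Hutchinson, \emph{A Bloch--Wigner complex for $\SL$},
J. K-Theory 12 (2013); arXiv:1107.0264.

\bibitem{H2} K. Hutchinson, \emph{The third homology of $\SL$ of local rings},
J. Homotopy Relat. Struct. 12 (2017); arXiv:1309.5010.

\bibitem{H3} K. Hutchinson, \emph{The third homology of $\SL$ of fields with
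discrete valuation}, J. Pure Appl. Algebra 221 (2017); arXiv:1204.5709.

\bibitem{H4} K. Hutchinson, \emph{The third homology of $\SL(\mathbb{Q})$},
J. Algebra 570 (2021); arXiv:1906.11650.

\bibitem{HMM} K. Hutchinson, B. Mirzaii and F. Y. Mokari, \emph{The homology of
$\SL$ of discrete valuation rings}, Adv. Math. 402 (2022); arXiv:2007.11159.

\bibitem{Mi} B. Mirzaii, \emph{A Bloch--Wigner exact sequence over local rings},
J. Algebra 476 (2017); arXiv:1603.03649.

\bibitem{MT} B. Mirzaii and E. Torres P\'erez, \emph{The third homology of
projective special linear group of degree two}, arXiv:2401.04341.

\bibitem{NS} Yu. P. Nesterenko and A. A. Suslin, \emph{Homology of the general
linear group over a local ring, and Milnor's $K$-theory}, Izv. Akad. Nauk SSSR
Ser. Mat. 53 (1989), 121--146.

\bibitem{Pe} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured
surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

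\bibitem{Sc} M. Schlichting, \emph{Euler class groups and the homology of
elementary and general linear groups}, Adv. Math. 320 (2017); arXiv:1502.05424.

\bibitem{Su} A. A. Suslin, \emph{$K_3$ of a field, and the Bloch group},
Proc. Steklov Inst. Math. 183 (1991), 217--239.

\bibitem{TP} E. Torres P\'erez, \emph{Remarks on the refined scissors congruence
group and the third homology of $\SL$}, arXiv:2608.08890.

\bibitem{We} C. A. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145,
Amer. Math. Soc., 2013.

\bibitem{Zi} C. K. Zickert, \emph{The volume and Chern--Simons invariant of a
representation}, Duke Math. J. 150 (2009), 489--532.

\end{thebibliography}
\end{document}
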